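# A short proof of the Hambly–Yang regularity theorem for parabolic SPDEs on p.c.f. fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Yang proved that mild solutions of parabolic SPDEs on post-critically finite (p.c.f.) fractals are Hölder continuous random fields. We give a short, self-contained proof. The space and time estimates both come from Bessel's inequality in the energy space. We also prove the required Kolmogorov criterion, by an averaging argument that uses only covering numbers. No heat kernel bounds, resolvent regularity or eigenvalue asymptotics are needed. The proof lowers the moment condition from $p>(d+1)^2$ to $p>2d+1$ and improves the joint Hölder exponent.

## 1. Introduction

### 1.1 Setting

Let $F$ be a connected p.c.f. self-similar set with contractions $\psi_i$ and a regular harmonic structure with weights $r_i\in(0,1)$. Define $d=d_H$ and $\theta$ by
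$$\sum_i r_i^d=1,\qquad \theta=\frac1{d+1}.$$
Let $\mu$ be the self-similar probability measure with weights $r_i^d$. Let $H=L^2(F,\mu)$, with norm $\|\cdot\|$.

We take only the basic construction from Kigami [Ki, Chapter 3]. It gives a Dirichlet form $(\mathcal E,\mathcal D)$ on $H$ with $\mathcal D\subset C(F)$ and $\mathcal E(f)=\sum_i r_i^{-1}\mathcal E(f\circ\psi_i)$, where $\mathcal E(f)=\mathcal E(f,f)$. The resistance metric $R(x,y)$ is by definition the least constant such that
$$|f(x)-f(y)|^2\le R(x,y)\,\mathcal E(f)\qquad(f\in\mathcal D).\tag{1}$$
It induces the original compact topology of $F$.

Fix a subset $b$ of the boundary $F^0$. Let $\mathcal D_b$ consist of the functions in $\mathcal D$ that vanish on $F^0\setminus b$. The closed form $(\mathcal E,\mathcal D_b)$ has generator $\Delta_b$ and semigroup $S_t=e^{t\Delta_b}$.

Let $W$ be a cylindrical Wiener process on $H$. Let $\beta$ and $\sigma$ be predictable processes with values in $H$ and in the bounded operators on $H$, respectively. We study
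$$U(t)=\int_0^tS_{t-s}\beta_s\,ds+\int_0^tS_{t-s}\sigma_s\,dW(s),\qquad 0\le t\le T.\tag{2}$$

A *continuous random field version* of $U$ is a family of random variables $u(t,x)$, almost surely continuous on $[0,T]\times F$, such that $u(t,\cdot)=U(t)$ in $H$ almost surely for each $t$. A function is *essentially $\alpha$-Hölder* if it is $\gamma$-Hölder for every $\gamma\in(0,\alpha)$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Constants $c,C>0$ depend only on the fixed data and may change from line to line.

### 1.2 Known results

**Theorem A** (Hambly–Yang [HY1, Theorem 2.15]). *Let $p>(d+1)^2$ and $K<\infty$. Suppose that $\mathbb E\big(\int_0^T\|\beta_s\|^2ds\big)^p\le K$ and that one of the following holds:*

- **(H1)** *$\sup_s\mathbb E\|\sigma_s\|_{\mathrm{op}}^{2p}\le K$.*
- **(H2)** *For each $s$, $\sigma_s$ is almost surely multiplication by $\tilde\sigma(s,\cdot)$, where $\tilde\sigma$ is jointly measurable and $\sup_{s,x}\mathbb E|\tilde\sigma(s,x)|^{2p}\le K$.*

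*Then $U$ has a continuous random field version $u$ such that:*

1. *$u$ is almost surely essentially $\frac12\big(\theta-\frac{d+1}p\big)$-Hölder for the metric $R_\infty=|t-t'|\vee R(x,y)$;*
2. *for each $t$, $u(t,\cdot)$ is almost surely essentially $\frac12\big(1-\frac dp\big)$-Hölder for $R$;*
3. *for each $x$, $u(\cdot,x)$ is almost surely essentially $\frac12\big(\theta-\frac1p\big)$-Hölder.*

This extends results of Walsh [Wa] on the interval and of [HY2] for additive noise on fractals. The only proof of Theorem A that I know is the one in [HY1]. It rests on two results of [HY2]: Lipschitz continuity of the resolvent density, and a Kolmogorov theorem built on the cell structure of $F$.

Later work on metric measure spaces starts from assumptions on the heat kernel. See [B+] for the parabolic Anderson model and [CP] for reaction–diffusion equations.

Krätschmer and Urusov [KU] proved a Kolmogorov theorem that assumes only a bound on covering numbers, using a refined chaining technique of Talagrand [Ta, Appendix B]. Cox and van Winden [CW] give another proof under an additional doubling assumption.

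### 1.3 What is new

The contribution is a simpler proof of Theorem A, including its Kolmogorov step. Beyond the definitions above, it uses only textbook analysis and stochastic integration, including the Burkholder–Davis–Gundy inequality. Section 6 compares the two proofs and credits the ideas used.

The argument gives a stronger statement at no extra cost. Define the parabolic metric
$$\varrho\big((t,x),(t',y)\big)=|t-t'|^\theta\vee R(x,y).$$

**Theorem B.** *Let $p>2d+1$ and $K<\infty$. Suppose that, for all $s\in[0,T]$ and all deterministic $f\in H$,*
$$\mathbb E\Big(\int_0^T\|\beta_t\|^2dt\Big)^p\le K,\qquad \mathbb E\|\sigma_s^*f\|^{2p}\le K\|f\|^{2p}.\tag{H}$$
*Then (2) is well defined, and $U$ has a continuous random field version that is essentially $\frac12\big(1-\frac{2d+1}p\big)$-Hölder for $\varrho$. This version satisfies conclusions 2 and 3 of Theorem A.*

**Theorem B implies Theorem A.** We have $(d+1)^2>2d+1$, and (H1) clearly gives the bound on $\sigma$ in (H). Under (H2), take $\|f\|=1$. Jensen's inequality for the probability measure $f^2\,d\mu$ gives
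$$\mathbb E\|\sigma_s^*f\|^{2p}=\mathbb E\Big(\int_F\tilde\sigma(s,\cdot)^2f^2\,d\mu\Big)^p\le\int_F\mathbb E|\tilde\sigma(s,\cdot)|^{2p}f^2\,d\mu\le K.$$
Finally, $\varrho\le CR_\infty^\theta$ because $R$ is bounded. Conclusion 1 follows, since
$$\frac\theta2\Big(1-\frac{2d+1}p\Big)>\frac\theta2\Big(1-\frac{(d+1)^2}p\Big)=\frac12\Big(\theta-\frac{d+1}p\Big).\qquad\square$$

Sections 2–5 prove Theorem B.

## 2. Bessel's inequality in the energy space

The only geometric fact we need is a lower bound on the measure of closed $R$-balls:
$$\mu(B(x,r))\ge c\,(r\wedge1)^d\qquad(x\in F,\ r>0).\tag{3}$$

To prove it, note that $\mathcal E(f\circ\psi_i)\le r_i\mathcal E(f)$, so (1) gives $R(\psi_ix,\psi_iy)\le r_iR(x,y)$. Let $D=\operatorname{diam}F$. A cell $\psi_{i_1}\circ\dots\circ\psi_{i_n}(F)$ with $a=r_{i_1}\cdots r_{i_n}$ therefore has diameter at most $aD$, and its measure is $a^d$. For $r\le D$, follow a nested sequence of cells containing $x$ until the first one with $aD\le r$. This cell lies in $B(x,r)$ and has $a\ge(\min_i r_i)\,r/D$. For $r>D$ the ball is all of $F$. This proves (3).

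For $0<h\le T$, put $\mathcal E_h(f)=\mathcal E(f)+h^{-1}\|f\|^2$. By (1),
$$f(x)^2\le2R(x,y)\mathcal E(f)+2f(y)^2.$$
Average over $y\in B(x,r)$ with $r=h^\theta$, so that $r^{-d}=r/h$. By (3),
$$f(x)^2\le 2r\,\mathcal E(f)+Cr^{-d}\|f\|^2\le Ch^\theta\,\mathcal E_h(f).\tag{4}$$

By (1), (4) and Arzelà–Ascoli, $(\mathcal D_b,\mathcal E_T)$ embeds compactly in $H$. Hence $H$ has an orthonormal basis of eigenfunctions $\varphi_k\in\mathcal D_b$ of $-\Delta_b$, with eigenvalues $\lambda_k\ge0$.

**Lemma 1.** *For $x,y\in F$ and $0<h\le T$,*
$$\sum_k\frac{(\varphi_k(x)-\varphi_k(y))^2}{\lambda_k+1/h}\le R(x,y),\qquad \sum_k\frac{\varphi_k(x)^2}{\lambda_k+1/h}\le Ch^\theta.$$

*Proof.* The functions $\varphi_k/\sqrt{\lambda_k+1/h}$ are orthonormal in the Hilbert space $(\mathcal D_b,\mathcal E_h)$. By (1) and (4), the functionals $f\mapsto f(x)-f(y)$ and $f\mapsto f(x)$ on this space have squared norms at most $R(x,y)$ and $Ch^\theta$. Apply Bessel's inequality. $\square$

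## 3. The random field and its increments

Let $\mathcal G=L^2([0,T];H)$. For deterministic $g\in\mathcal G$, define
$$J(g)=\int_0^T\langle g(s),\beta_s\rangle\,ds+\int_0^T\langle\sigma_s^*g(s),dW(s)\rangle.$$
The map $J$ is linear, and
$$\|J(g)\|_{2p}\le C\|g\|_{\mathcal G}.\tag{5}$$
For the first integral, this is Cauchy–Schwarz and (H). For the second, the Burkholder–Davis–Gundy and Minkowski inequalities bound the squared $L^{2p}(\Omega)$ norm by
$$C\Big\|\int_0^T\|\sigma_s^*g(s)\|^2ds\Big\|_p\le C\int_0^T\big(\mathbb E\|\sigma_s^*g(s)\|^{2p}\big)^{1/p}ds\le CK^{1/p}\|g\|_{\mathcal G}^2.$$

For $t\in[0,T]$, define $e_k^t\in\mathcal G$ by
$$e_k^t(s)=\mathbf 1_{\{s<t\}}\,e^{-\lambda_k(t-s)}\varphi_k.$$
For $j\ne k$ and any $t,t'$, the vectors $e_j^t$ and $e_k^{t'}$ are orthogonal. Moreover, for $h>0$,
$$\|e_k^t-e_k^{t'}\|_{\mathcal G}^2\le\frac2{\lambda_k+1/h}\qquad\text{whenever }\tau:=|t-t'|\le h.\tag{6}$$
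Indeed, if $\lambda_k=0$ the left side equals $\tau$. If $\lambda=\lambda_k>0$, it is at most
$$\int_0^\tau e^{-2\lambda s}ds+(1-e^{-\lambda\tau})^2\int_0^\infty e^{-2\lambda s}ds=\frac{1-e^{-\lambda\tau}}\lambda\le\min\Big(h,\frac1\lambda\Big).$$

Since $e_k^0=0$, we can use (6) with $t'=0$ and $h=T$. Lemma 1, followed by integration over $x$, then gives
$$\sum_k\varphi_k(x)^2\|e_k^t\|_{\mathcal G}^2\le C,\qquad\sum_k\|e_k^t\|_{\mathcal G}^2\le C.\tag{7}$$

The drift integral in (2) exists because $S_t$ is a contraction. The stochastic integral exists because, by (H) and (7),
$$\mathbb E\int_0^t\|S_{t-s}\sigma_s\|_{\mathrm{HS}}^2\,ds=\sum_k\int_0^T\mathbb E\|\sigma_s^*e_k^t(s)\|^2ds<\infty.$$
Taking the inner product of (2) with $\varphi_k$ gives
$$\langle U(t),\varphi_k\rangle=J(e_k^t)\quad\text{almost surely}.\tag{8}$$

Now define
$$G_{t,x}=\sum_k\varphi_k(x)\,e_k^t,\qquad X_{t,x}=J(G_{t,x}).$$
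The orthogonal series converges in $\mathcal G$ by (7). Apply (6) and Lemma 1, first with $h=T$ and then with $h=|t-t'|>0$:
$$\|G_{t,x}-G_{t,y}\|_{\mathcal G}^2\le2\sum_k\frac{(\varphi_k(x)-\varphi_k(y))^2}{\lambda_k+1/T}\le2R(x,y),$$
$$\|G_{t,x}-G_{t',x}\|_{\mathcal G}^2\le2\sum_k\frac{\varphi_k(x)^2}{\lambda_k+1/|t-t'|}\le C|t-t'|^\theta.$$
By (5) and the triangle inequality,
$$\|X_z-X_{z'}\|_{2p}\le C\varrho(z,z')^{1/2}\qquad(z,z'\in[0,T]\times F).\tag{9}$$

## 4. Kolmogorov's criterion by averaging

In this section $\varrho$ is an arbitrary metric and $X$ is an arbitrary real process.

The usual proof of Kolmogorov's criterion takes a union bound over neighbouring pairs in a net. It therefore needs to know how many neighbours a point has. The next lemma replaces this by a union bound over points.

**Lemma 2.** *Let $(N,\varrho)$ be a finite metric space and let $q\ge1$. Suppose that $\|X_y-X_z\|_q\le\varrho(y,z)^{1/2}$ for all $y,z\in N$. Then, for every $r>0$,*
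$$\Big\|\max_{\varrho(y,z)\le r}|X_y-X_z|\Big\|_q\le9\,|N|^{1/q}\sqrt{r\log|N|}.$$

*Proof.* For $y\in N$, define
$$Z_y=\sum_{v\in N}e^{-\varrho(y,v)/r}\ge1,\qquad\nu_y(v)=\frac{e^{-\varrho(y,v)/r}}{Z_y},\qquad A_y=\sum_{v\in N}\nu_y(v)|X_y-X_v|.$$

Suppose $\varrho(y,z)\le r$. Replacing $y$ by $z$ changes each exponential, and hence $Z_y$, by a factor of at most $e$. Thus $\nu_y\le e^2\nu_z$. Averaging $|X_y-X_z|\le|X_y-X_v|+|X_z-X_v|$ against the probability vector $\nu_y$ gives
$$|X_y-X_z|\le A_y+e^2A_z\le9\max_vA_v.$$

By Minkowski's inequality and two uses of Jensen's inequality,
$$\|A_y\|_q^2\le\sum_v\nu_y(v)\varrho(y,v)\le r\log\sum_v\nu_y(v)e^{\varrho(y,v)/r}=r\log\frac{|N|}{Z_y}\le r\log|N|.$$
The lemma follows because $\mathbb E\max_vA_v^q\le\sum_v\mathbb EA_v^q$. $\square$

An *$\varepsilon$-net* is a subset whose closed $\varepsilon$-balls cover the space.

**Lemma 3.** *Let $p\ge1$ and $0<m<p$. Suppose that $(M,\varrho)$ has an $\varepsilon$-net of at most $C\varepsilon^{-m}$ points for every $\varepsilon\in(0,1]$, and that $\|X_y-X_z\|_{2p}\le C\varrho(y,z)^{1/2}$ for all $y,z\in M$. Then $X$ has a version whose paths are essentially $\alpha$-Hölder, where $\alpha=\frac12(1-\frac mp)$.*

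*Proof.* Rescale $\varrho$ and $X$ so that $\operatorname{diam}M\le1$ and the constant in the increment bound is $1$. Taking unions of nets, choose increasing $2^{-n}$-nets $N_n$ with $|N_n|\le C2^{nm}$, for $n\ge0$. For $z\in M$, choose $\pi_nz\in N_n$ within distance $2^{-n}$ of $z$. Put
$$\xi_n=\max\{|X_y-X_z|:\ y,z\in N_n,\ \varrho(y,z)\le3\cdot2^{-n}\}.$$
Lemma 2 gives $\|\xi_n\|_{2p}\le C\sqrt{n+1}\,2^{-n\alpha}$. Hence, on an event of probability one,
$$\Xi_\gamma:=\sum_n2^{n\gamma}\xi_n<\infty$$
for all rational $\gamma\in(0,\alpha)$, and so for all $\gamma\in(0,\alpha)$.

We have $|X_{\pi_{n+1}z}-X_{\pi_nz}|\le\xi_{n+1}$. On this event the limit $\tilde X_z=\lim_nX_{\pi_nz}$ therefore exists for every $z$. Set $\tilde X=0$ off the event. Since $\|X_{\pi_nz}-X_z\|_{2p}\to0$, the process $\tilde X$ is a version of $X$.

Given $y\ne z$, choose $n\ge0$ with $2^{-n-1}<\varrho(y,z)\le2^{-n}$. Then $\varrho(\pi_ny,\pi_nz)\le3\cdot2^{-n}$, so
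$$|\tilde X_y-\tilde X_z|\le\xi_n+2\sum_{j>n}\xi_j\le2\cdot2^{-n\gamma}\,\Xi_\gamma\le4\,\Xi_\gamma\,\varrho(y,z)^\gamma.\qquad\square$$

## 5. Proof of Theorem B

**Regularity.** Let $0<\varepsilon\le1$. Points of $F$ at mutual distances greater than $\varepsilon$ have disjoint $\varepsilon/2$-balls, so by (3) there are at most $C\varepsilon^{-d}$ of them. A maximal such set is an $\varepsilon$-net of $F$. The interval $[0,T]$, with the metric $|t-t'|^\theta$, has an $\varepsilon$-net of at most $C\varepsilon^{-(d+1)}$ points.

By (9) and $p>2d+1$, Lemma 3 applies to the field $X$ of Section 3 on each of the following sets, with the parabolic metric $\varrho$.

| Index set | $m$ | Essential Hölder exponent for $\varrho$ |
|---|---|---|
| $[0,T]\times F$ | $2d+1$ | $\frac12\big(1-\frac{2d+1}p\big)$ |
| $\{t\}\times F$ | $d$ | $\frac12\big(1-\frac dp\big)$ |
| $[0,T]\times\{x\}$ | $d+1$ | $\frac12\big(1-\frac{d+1}p\big)$ |

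Let $u$ be the version given by the first row. Two continuous versions of a process on a separable space agree everywhere, almost surely. So on each fixed slice, $u$ almost surely has the regularity in the corresponding row.

The second row is conclusion 2. For the usual metric on $[0,T]$, the third row gives the exponent $\frac\theta2\big(1-\frac{d+1}p\big)=\frac12\big(\theta-\frac1p\big)$, which is conclusion 3.

**Identification with $U$.** Fix $t$. The function $u(t,x)$ is measurable in $\omega$ and continuous in $x$. It is therefore jointly measurable, and $u(t,\cdot)$ is an $H$-valued random variable. Put
$$U_n=\sum_{k\le n}J(e_k^t)\,\varphi_k.$$
By (8), $U_n\to U(t)$ in $H$ almost surely. On the other hand, for each $x$,
$$u(t,x)-U_n(x)=J\Big(\sum_{k>n}\varphi_k(x)e_k^t\Big)\quad\text{almost surely}.$$
By Tonelli's theorem, (5) and (7),
$$\mathbb E\|u(t,\cdot)-U_n\|^2\le C\int_F\sum_{k>n}\varphi_k(x)^2\|e_k^t\|_{\mathcal G}^2\,\mu(dx)=C\sum_{k>n}\|e_k^t\|_{\mathcal G}^2\longrightarrow0.$$
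Hence $u(t,\cdot)=U(t)$ almost surely. $\blacksquare$

**Remark.** Self-similarity was used only to prove (3). Theorem B therefore holds on any compact metric space $(F,R)$ with a Borel probability measure satisfying (3). The form may be any closed, densely defined, non-negative symmetric form whose domain consists of continuous functions satisfying (1).

## 6. Comparison and credits

The table shows what replaces each part of the original proof.

| Step | In [HY1], with inputs from [HY2] | Here |
|---|---|---|
| Existence of $U$ | Eigenvalue asymptotics | Lemma 1, integrated over $F$ |
| Point values | Limits of cell averages, with a rate from the Lipschitz resolvent density | The formula $J(G_{t,x})$ |
| Space increments | Lipschitz resolvent density, via Green functions | Bessel's inequality |
| Time increments | Semigroup estimates and optimisation over the cell scale | Bessel's inequality with $h=\lvert t-t'\rvert$ |
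| Continuity | Chaining on cell graphs, using their connectivity, bounded overlap and lower resistance bounds | Lemmas 2 and 3 |
| Identification | Cell decompositions, a density argument and Borel–Cantelli | Partial sums of the eigenfunction expansion |

The direct heat kernel calculation in [HY1, Section 6] is not a substitute. It gives spatial increments of order $R^{1/4}$, and Theorem A is then used there to improve the exponent. Lemma 1 gives $R^{1/2}$ at once.

Several ingredients have precedents.

- Eigenfunction expansion is Walsh's method on the interval [Wa], and it is used for additive noise in [HY2].
- The estimate (5) is the standard one, also used in [HY1].
- Averaging (1) over a ball is a standard step towards on-diagonal heat kernel bounds; see [BCK].
- The sums in Lemma 1 are quadratic forms of the resolvent. The link between resolvents and second moments of the linear equation is developed in [FKN].
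- The statement of Lemma 3 is a special case of [KU, Theorem 1.1], and a bound of the same shape as Lemma 2 appears in [KU, Lemma 1.1]. I have not seen the averaging proof of Lemma 2 elsewhere.
- The inequality $\nu_y\le e^2\nu_z$ is the stability property of exponential weights familiar from [MT].

The improved threshold $p>2d+1$ comes from chaining in the parabolic metric. Under (H1) or (H2), it could also be obtained by combining the moment calculations of [HY1] with [KU].
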